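# Reconstructing Trees from Few Traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In tree trace reconstruction, the labels of a known tree must be recovered from independent copies that have lost each node with constant probability. We determine the trace complexity of every complete $k$-ary tree in the Tree Edit Distance model up to a constant factor. With $n$ nodes and error probability $\delta$, it is that of a single $k$-bit string with error probability $\delta/n$. In particular, complete binary trees need $\Theta(\log n)$ traces, where the best previous bound was polynomial in $n$. In the Left-Propagation model, we bound the complexity of a complete tree of depth $d$ from both sides by that of strings of length $\Theta(d+k)$. Finally, in both models, *every* tree of degree $k$ and depth $d$ can be reconstructed from a number of traces that is quasipolynomial in $kd$, regardless of its size.

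## 1 Introduction

A *trace* of a binary string is what remains after each bit is deleted independently with probability $q$. String trace reconstruction asks how many independent traces are needed to recover an arbitrary string [BKKM04]. Motivated in part by branched DNA molecules, Davies, Rácz, and Rashtchian [DRR21] posed the same question for trees.

In their problem, $X$ is a known rooted tree in which the children of each node are ordered. Its $n$ non-root nodes carry unknown bits. Each non-root node is deleted independently with probability $q$, and the resulting labeled ordered tree is a trace. There are two ways to delete a node $v$.

- **Tree Edit Distance (TED) model.** The node $v$ disappears, and its children are attached, in order, to its parent in the place that $v$ occupied.
- **Left-Propagation (LP) model.** Follow leftmost children from $v$ down to a leaf. The label of $v$ is discarded, the other labels on this path move up one step, and the leaf is removed.

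In both models the order of the deletions is immaterial. Let $T_{\rm TED}(X,\delta)$ and $T_{\rm LP}(X,\delta)$ be the least numbers of traces from which every labeling can be recovered with error probability at most $\delta$. Algorithms may be randomized, and we do not bound their running time.

Throughout, $q\in(0,1)$ is fixed, $p=1-q$, and $0<\delta\le1/3$. The letters $c,C$ denote positive constants that depend only on $q$ and may change from line to line.

### 1.1 Related Work

#### Previous results on string trace reconstruction

Let $T(m,\delta)$ be the corresponding number of traces for worst-case strings of $m$ bits.

**Theorem 1** ([DOS19, NP17]). $T(m,1/3)\le\exp(Cm^{1/3})$.

Chase [Cha21] proved that $T(m,1/3)=\Omega(m^{3/2}/\log^7m)$. In 2026, Burudgunte, Valiant, and Wang [BVW26] obtained a quasipolynomial upper bound. Two preprints of OpenAI then sharpened it and ruled out a polynomial bound.

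**Theorem 2** ([OAI26a, OAI26b]). For all large $m$,
$$m^{c\log\log m}\le T(m,1/3)\le\exp\big(C(\log m)^3(\log\log m)^6\big).$$

Our proofs use only Theorem 1 and the consequence $T(m,1/3)\ge m$, for large $m$, of Chase's bound. Theorem 2 serves only to make our results explicit.

#### Previous results on trees

For a complete $k$-ary tree of depth $d$ and error probability $O(1/n)$, the following numbers of traces were shown to suffice in [DRR21].

- In the TED model, $e^{O(d)}\,T(k,n^{-2})$ if $k\ge C\log^2n$, and $e^{O(kd)}$ for every $k$.
- In the LP model, $T(d+k,n^{-2})$ if $k\ge C\log n$, and $e^{O(d+k)}$ for every $k$.

Brailovskaya and Rácz [BR23] extended the $e^{O(kd)}$ bound to certain trees whose degrees depend only on the level. Maranzatto [Mar21] observed that $T(n,\delta)$ traces suffice for every tree. Spiders are studied in [DRR21, SY22], and we do not improve the bounds for them.

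### 1.2 Our Results

#### 1.2.1 TED model for complete $k$-ary trees

Our main theorem removes both the factor $e^{O(d)}$ and the restriction on $k$ from the first bound of [DRR21]. It also shows that what remains is optimal.

**Theorem 3.** Let $X$ be the complete $k$-ary tree of depth $d$, where $k,d\ge2$. Then
$$c\,T(k,\delta/n)\le T_{\rm TED}(X,\delta)\le C\,T(k,\delta/n).$$

Take $\delta=1/n$. For constant $k$ the complexity is $\Theta(\log n)$. This answers the question in [DRR21] of whether polylogarithmically many traces suffice for complete binary trees.

That paper also asked whether $\mathrm{poly}(n)$ traces suffice for all $k\le\log^3n$, and Theorems 1 and 3 show that they do. With Theorem 2, the bound is $\exp((\log\log n)^{3+o(1)})$ for polylogarithmic $k$. It is $n^{o(1)}$ whenever $\log k\le(\log n)^{1/3-\varepsilon}$ for a fixed $\varepsilon>0$.

#### 1.2.2 Left-Propagation model for complete $k$-ary trees

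**Theorem 4.** For the same trees,
$$T(d+k-1,\delta)\le T_{\rm LP}(X,\delta)\le C\,T\big(C(d+k),\delta/n\big).$$

For $k\ge C\log n$, an upper bound of this form is already in [DRR21]. The range of small $k$ and the lower bound are new. For binary trees, Theorem 2 places the complexity between $(\log n)^{c\log\log\log n}$ and $\exp((\log\log n)^{3+o(1)})$. So in this model, polylogarithmically many traces do *not* suffice.

#### 1.2.3 General trees

A further question in [DRR21] is how the complexity of an arbitrary tree depends on its size, depth and degrees. We show that the size can be dropped.

**Theorem 5.** Let $X$ be any tree of depth at most $d$ in which every node has at most $k$ children, where $k\ge2$. In both models,
$$T\big(C(kd)^{11},1/3\big)^{C}\log(1/\delta)$$
traces suffice to reconstruct $X$ with error probability at most $\delta$.

By Theorem 2 this is $\exp((\log kd)^{3+o(1)})\log(1/\delta)$. The best previous bound for general trees was $T(n,\delta)$, and $n$ can be as large as $k^d$. A star or a path needs $T(\max\{k,d\},\delta)$ traces. So among bounds in terms of $k$ and $d$, Theorem 5 is optimal up to polynomial changes in the string length and in the number of traces.

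### 1.3 Overview of the TED Algorithm

The algorithms of [DRR21] wait for an entire root-to-leaf path to survive, which costs a factor $p^{-d}$. We locate a node whether or not its ancestors survive.

Counting survivors determines the original position of a node to within about the square root of its distance from a point that is already aligned. Large subtrees of a complete tree are well separated, so for them an approximate position is an exact one. They then serve as aligned points for the next smaller scale. The error probability is dominated by the smallest scale and does not depend on $n$.

Counting descendants to recover positions comes from the FindPaths algorithm of [DRR21]. Coarse-to-fine alignment also appears for random strings in [HPPZ19].

### 1.4 Overview of the Left-Propagation Algorithm

As in [DRR21], we cut a tree trace into string traces. To handle small $k$, we cut only at the ends of subtrees that are unlikely to vanish. We find these subtrees by counting children from the right.

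### 1.5 Overview of Techniques for General Trees

In a general tree, a node may be indistinguishable from its parent, so exact alignment fails. However, two subtrees never overlap partially. This forces all plausible alignments of a trace to agree up to $\mathrm{poly}(kd)$, and it lets us recognize certain small clusters of nodes exactly. We then use signed weights to isolate, in expectation, the first or last node of a cluster. The weights are those of Polyanskiy, Suresh, and Wu [PSW17] for lossy population recovery; see also [MS13, OSW16].

### 1.6 Outline

Section 2 fixes notation. Sections 3, 4 and 5 prove Theorems 3, 4 and 5, respectively, and Section 6 lists open problems. The appendix proves two lemmas about strings.

## 2 Preliminaries

**Tree notation.** Number the non-root nodes $1,\dots,n$ in preorder. Intervals consist of integers, and the length of an interval is its cardinality. The subtree of a non-root node $v$, including $v$ itself, is an interval
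$$X_v=(a(v),b(v)],\qquad a(v)=v-1,$$
of size $s(v)=b(v)-a(v)$. Any two subtrees are nested or disjoint. In a complete $k$-ary tree, a node of height $h$ has a subtree of size $s_h=1+k+\dots+k^h$. Note that $k^h\le s_h<2k^h$ and $s_{h+1}>2s_h$.

Let $x\in\{0,1\}^n$ list the labels, and let $x_I$ be its restriction to $I$. Let $S$ be the set of surviving non-root nodes, and put $N_S(t)=|S\cap(0,t]|$. Hoeffding's inequality gives, for any set $I$ of nodes,
$$\Pr\big[\,\big||S\cap I|-p|I|\big|\ge y\,\big]\le2e^{-2y^2/|I|}.\tag{1}$$

In both models, reading a trace in preorder gives $x_S$ [Mar21]. Hence $T(n,\delta)$ traces always suffice. This is $O(\log(1/\delta))$ when $n$ is bounded.

### 2.1 Matched Points in the TED Model

The *shape* of a trace is the trace without its labels. Suppose that $S$ and $S'$ give the same shape in the TED model. Let $\phi:S\to S'$ be the increasing bijection.

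Call a pair of integers $(t,t')\in[0,n]^2$ *matched* if $N_S(t)=N_{S'}(t')$. Call $t$ *fixed* if $(t,t)$ is matched. The point $0$ is always fixed. The shape records how many survivors precede each surviving node and how many lie in its subtree. Therefore, for every $w\in S$,
$$\big(a(w),a(\phi w)\big)\ \text{ and }\ \big(b(w),b(\phi w)\big)\ \text{ are matched.}\tag{2}$$

### 2.2 Two Lemmas on Strings

Both lemmas are proved in the appendix.

**Lemma 6.**

(a) $T(m,\delta)$ is nondecreasing in $m$.

(b) $T(m,\delta^K)\le CK\,T(m,\delta)$ for every $K\ge1$.

(c) $c\log(1/\delta)\le T(m,\delta)\le C\,T(m,1/3)\log(1/\delta)$.

(d) The trace distributions of distinct $m$-bit strings have total variation distance at least $1/(3T(m,1/3))$.

The next lemma says that occasional alignment errors cost only a constant factor, however small $\delta$ is. The symbol $\perp$ denotes a missing sample.

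**Lemma 7.** There is a constant $c_0>0$ with the following property. Let $y\in\{0,1\}^m$, and let $(Z_i,Z_i')$ be i.i.d. pairs. Suppose that $\Pr[Z_i=\perp]\le q$ and that, conditioned on $Z_i\ne\perp$, the string $Z_i$ is a trace of $y$. If
$$\Pr[Z_i'\ne Z_i]\le c_0/T(m,1/3),$$
then $y$ can be recovered from $C\,T(m,\delta)$ of the $Z_i'$ with error probability at most $\delta$.

## 3 Reconstructing Complete Trees, TED Deletion Model

### 3.1 Proof of the Upper Bound in Theorem 3

Fix a non-root node $v$ of height $g\ge1$ with $s_g\ge200$. For $g\le h\le d-1$, let $W_h=(\alpha_h,\beta_h]$ be the subtree of the ancestor of $v$ at height $\min\{4h,d\}$. If that ancestor is the root, set $W_h=(0,n]$. Then $|W_h|\le s_{4h}\le s_h^4$. Put
$$\ell_h=2s_h\big(\lceil\sqrt{s_h}\,\rceil+2\big).$$

**Definition 1.** A set $S$ is *regular at $v$* if the following hold for all $g\le h\le d-1$.

- **(R1)** If $t\in[\alpha_h,\beta_h]$, $t'\in[0,n]$ and $|t'-t|\le3\ell_h$, then $|N_S(t')-N_S(t)-p(t'-t)|<ps_h/8$.
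- **(R2)** Every interval of length $\ell_h$ in $W_h$ contains $X_w$ for some $w\in S$ of height $h$.

**Lemma 8.** The set of survivors is regular at $v$ with probability at least $1-Ce^{-c\sqrt{s_g}}$.

*Proof.* Fix $h$. Since $\ell_h=O(s_h^{3/2})$, inequality (1) shows that each pair $(t,t')$ violates (R1) with probability at most $2e^{-c\sqrt{s_h}}$. There are $s_h^{O(1)}$ pairs.

For (R2), cut $W_h$ just after each subtree of height $h$. Each piece consists of one such subtree and at most $3h\le s_h$ of its ancestors, so it has length at most $2s_h$. An interval of length $\ell_h$ therefore contains at least $\lceil\sqrt{s_h}\,\rceil$ whole pieces. It violates (R2) with probability at most $q^{\sqrt{s_h}}$, and there are at most $s_h^4$ such intervals.

Thus height $h$ contributes at most $Ce^{-c\sqrt{s_h}}$. Summing over $h\ge g$, with $s_{h+1}>2s_h$, proves the lemma. ∎

#### Regular sets agree on $v$

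**Lemma 9.** Let $S$ and $S'$ be regular at $v$ and give the same shape. Then $v\in S$ if and only if $v\in S'$, and in that case $\phi(v)=v$.

*Proof.* We first work at a single height $h\in[g,d-1]$.

*Step 1. Let $t\in[\alpha_h,\beta_h]$ be a fixed point. Let $w\in S$ have height $h$, with $a(w)$ and $b(w)$ within distance $2\ell_h$ of $t$. Then $\phi(w)=w$, so $a(w)$ and $b(w)$ are fixed by (2).*

Let $(r,r')$ be matched with $|r-t|\le2\ell_h$, and put $y=\lceil s_h/4\rceil$. If $r'\ge r+y$, then (R1) for $S'$ and for $S$ gives
$$N_{S'}(r')\ge N_{S'}(r+y)>N_{S'}(t)+p(r+y-t)-\frac{ps_h}8\ge N_S(t)+p(r-t)+\frac{ps_h}8>N_S(r).$$
This contradicts the matching. The case $r'\le r-y$ is symmetric, so $|r'-r|<s_h/4$.

By (2), both endpoints of $X_{\phi w}$ are at distance less than $s_h/4$ from the corresponding endpoints of $X_w$. Hence $|s(\phi w)-s_h|<s_h/2$, which forces $\phi(w)$ to have height $h$. Distinct subtrees of height $h$ are disjoint, so their left endpoints differ by at least $s_h$. Thus $\phi(w)=w$.

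*Step 2. If $[\alpha_h,\beta_h]$ contains a fixed point, then $\phi(w)=w$ for all $w\in S\cap W_h$ of height $h$.*

Let $t$ be a fixed point in $[\alpha_h,\beta_h]$ nearest to $a(w)$. Suppose that $|t-a(w)|>\ell_h$. By (R2), the interval of length $\ell_h$ that extends from $t$ towards $a(w)$ contains $X_{w'}$ for some $w'\in S$ of height $h$. By Step 1, $a(w')$ and $b(w')$ are fixed. One of them is closer to $a(w)$ than $t$ is, a contradiction. So $|t-a(w)|\le\ell_h$, and Step 1 applies to $w$.

*Step 3. Every $[\alpha_h,\beta_h]$ contains a fixed point.*

We use downward induction on $h$. If $4h\ge d$, take the point $0$. Otherwise $h+1\le d-1$ and $W_h\subseteq W_{h+1}$. Since $s_{h+1}\ge200$,
$$|W_h|=s_{4h}\ge k^{2h+2}\ge s_{h+1}^2/4\ge\ell_{h+1}.$$
By (R2) at height $h+1$, the interval $W_h$ contains $X_w$ for some $w\in S$ of height $h+1$. The induction hypothesis and Step 2 give $\phi(w)=w$. So $a(w)\in[\alpha_h,\beta_h]$ is fixed.

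Steps 2 and 3 at height $g$ show that $v\in S$ implies $\phi(v)=v$. Exchanging $S$ and $S'$ gives the converse implication. ∎

> **Algorithm 1 (Locate).** Input: a trace $Y$ and the node $v$.
>
> 1. Find a set $S'$ that is regular at $v$ and gives the shape of $Y$. If there is none, return $\perp$.
> 2. If $v\notin S'$, return $\perp$. Otherwise return the $N_{S'}(v)$-th non-root node of $Y$ in preorder.

The correct answer is the image of $v$ in $Y$ if $v$ survives, and $\perp$ if it does not. By Lemmas 8 and 9, Locate errs with probability at most $\varepsilon(s_g)$, where $\varepsilon(s)=Ce^{-c\sqrt s}$.

#### Completing the proof of the upper bound

By Theorem 1, there is a constant $s^*\ge200$ such that $\varepsilon(s)\le c_0/T(s,1/3)$ for all $s\ge s^*$. Let $g\ge1$ be the least integer with $s_g\ge s^*$. If $g\ge d$, then $k<s^*$ and $n$ is bounded, so the bound follows from Lemma 6(c).

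Otherwise, run Locate on every trace for every non-root node $v$ of height at least $g$. Each run errs with probability at most $c_0/T(s_g,1/3)$. Correct runs provide two kinds of samples.

- The label of $v$, or the empty string if $v$ was deleted. This is a trace of a one-bit string.
- For $v$ of height exactly $g$, the labels of the proper descendants of its image in preorder, or $\perp$ if $v$ was deleted. Conditioned on $v$ surviving, this is a trace of $x_{X_v\setminus\{v\}}$, which has $s_g-1$ bits.

These strings partition the labels, so there are at most $n$ of them. Apply Lemma 7 to each with error probability $\delta/n$. By a union bound, $C\,T(s_g-1,\delta/n)$ traces suffice.

If $g=1$, then $s_g-1=k$. If $g>1$, then $s_g\le(s^*)^2$, and Lemma 6(c) gives
$$T(s_g-1,\delta/n)\le C\log(n/\delta)\le C\,T(k,\delta/n).\qquad∎$$

### 3.2 Proof of the Lower Bound in Theorem 3

We use a standard product argument. Label all internal nodes $0$. The leaves form $M=k^{d-1}\ge2$ strings of length $k$. From one trace of each string we can simulate a trace of $X$, by sampling the deletions of the internal nodes ourselves.

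Put $\delta'=2\delta/M$ and suppose that $N<T(k,\delta')$. By the minimax theorem, there is a distribution on $\{0,1\}^k$ under which every estimator using $N$ traces errs with probability greater than $\delta'$. Draw the $M$ strings independently from this distribution.

Given $N$ traces of each string, the strings remain independent. The best probability of recovering all of them is therefore the product of the best individual probabilities. This is at most
$$(1-\delta')^M\le e^{-2\delta}<1-\delta.$$
Hence $T_{\rm TED}(X,\delta)\ge T(k,\delta')$.

Finally, $n\le2M^2\le M^3$ and $\delta'\le\min\{\delta,1/M\}$, so $\delta/n\ge(\delta')^4$. Lemma 6(b) gives $T(k,\delta/n)\le C\,T(k,\delta')$. ∎

## 4 Reconstructing Complete Trees, Left-Propagation Model

### 4.1 Cutting a Trace into Strings

This subsection applies to any tree of depth at most $d$. We view the nodes of $X$ as *positions* that hold labels, and we perform the deletions in decreasing preorder.

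Deleting $w$ changes only positions in $X_w$, so each label is still in its own position when its turn comes. The deletion removes exactly one position, namely the first remaining position of $X_w$ in postorder. That position is a leaf of the current tree. Let $R(v)$ be the number of positions of $X_v$ that remain at the end. Position $v$ remains if and only if $R(v)\ge1$.

**Lemma 10.**

(a) $|S\cap X_v|-d\le R(v)\le|S\cap X_v|$ for every non-root $v$.

(b) Suppose that position $v$ remains. Then exactly $N_S(b(v))$ positions of $(0,b(v)]$ remain. Moreover, $R(w)=|S\cap X_w|$ whenever $w$ is a right sibling of $v$ or of an ancestor of $v$.

*Proof.* The subtree $X_v$ loses one position for each of its own deleted nodes, and at most one for each proper ancestor of $v$. This proves (a).

For (b), a deletion at a node $u>b(v)$ removes a position greater than $b(v)$. If $u\le b(v)$, then either $X_u\subseteq(0,b(v)]$ or $u$ is an ancestor of $v$. In the second case $v$ is still present in $X_u$, so the removed position comes no later than $v$ in postorder. In both cases the removed position lies in $(0,b(v)]$. This gives the first claim.

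It also gives the second. Every proper ancestor of $w$ is an ancestor of $v$, so deleting it removes nothing from $X_w$. ∎

Thus, if we can find position $v$ in a trace, then we can read off $N_S(b(v))$. It is the preorder index of the last node in the subtree of that position.

**Lemma 11.** Let $0=t_0<\dots<t_r=n$ have gaps at most $m$. Suppose that each $N_S(t_i)$ can be computed from a trace with error probability at most $c_0/(2T(m,1/3))$. Then $T_{\rm LP}(X,\delta)\le C\,T(m,\delta/n)$.

*Proof.* The symbols of $x_S$ with indices in $(N_S(t_{i-1}),N_S(t_i)]$ form a trace of $x_{(t_{i-1},t_i]}$. Apply Lemma 7 to each of these at most $n$ strings with error probability $\delta/n$. ∎

### 4.2 Proof of the Upper Bound in Theorem 4

Put $\mu=d+k$. We may assume that $\mu$ is large, since otherwise $n$ is bounded. Let $h\ge1$ be the largest integer with $s_h\le\mu$. If $h\ge d$, then $n\le\mu$ and we are done, so assume $h<d$. We have
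$$\mu<s_{h+1}\le(k+1)s_h\le s_h^2.$$
Put $K=\lceil2\mu/(ps_h)\rceil$. Then $K\le4k/p$, so there is an integer $j$, depending only on $q$, with $k^j>K$.

Group the nodes of height $h$ by their ancestor at height $\min\{h+j,d\}$. Call all but the first $K$ nodes of each group *cut nodes*. If there is more than one group, then the last node of each group is a cut node.

The points $b(v)$ of the cut nodes divide $(0,n]$ into segments. Each segment consists of at most $K+1$ subtrees of height $h$ from a single group, together with some of their ancestors. Its length is therefore at most
$$m:=(K+1)(s_h+j)+d=O(\mu).$$

Fix a cut node $v$, and let $u$ be the ancestor that defines its group. Let $B$ be the set of descendants of $u$ that precede $v$ and are not ancestors of $v$. Then $B$ is a union of whole subtrees, it precedes $X_v$ in postorder, and $|B|\ge Ks_h\ge2\mu/p$. Consider the following events.

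1. $|S\cap X_v|>j$.
2. $|S\cap B|\ge d$.
3. $S\cap X_w\ne\emptyset$ for every right sibling $w$ of $v$ or of an ancestor of $v$.

By (1), the first two fail with probability at most $Ce^{-cs_h}$. The third fails with probability at most $\sum_{i\ge h}kq^{s_i}\le Ce^{-cs_h}$, because $k\le s_h$. Suppose that all three hold.

Once all descendants of $u$, and $u$ itself, have been processed, at least $|S\cap X_v|-j\ge1$ positions of $X_v$ remain. After that, only deletions of proper ancestors of $u$ can affect $X_v$, and they cannot do so while a position of $B$ remains. The set $B$ loses one position for each of its own deleted nodes, and fewer than $d$ positions to ancestors of $v$. By the second event, it is never exhausted. Hence position $v$ remains.

By Lemma 10(b) and the third event, all right siblings of $v$ and of its ancestors remain too. So we can find $v$ in the trace by descending from the root and counting children from the right.

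We have thus computed $N_S(b(v))$ with error probability at most $Ce^{-c\sqrt\mu}$. By Theorem 1, this is below $c_0/(2T(m,1/3))$ for large $\mu$. Lemma 11 completes the proof. ∎

### 4.3 Proof of the Lower Bound in Theorem 4

The first $d+k-1$ nodes in preorder are the $d-1$ internal non-root nodes of the leftmost path and the $k$ leaves below them. Write an arbitrary string $y$ on these nodes and $0$ on all others.

These nodes are processed last. Deleting any one of them changes the current shape by removing its leftmost leaf. The final shape therefore depends only on how many of them are deleted and on the deletions elsewhere. The labels in preorder are a trace of $y$ followed by zeros.

So one trace of $y$ lets us simulate one trace of $X$. Hence $T_{\rm LP}(X,\delta)\ge T(d+k-1,\delta)$. ∎

## 5 Reconstructing General Trees

### 5.1 General Tree Preliminaries

Put $\kappa=kd$ and $\Lambda=\kappa^4$. Since $n\le2k^d\le e^\kappa$, we may assume that $\kappa$ is large.

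**Lemma 12.** For every integer $s\ge1$, every interval $I\subseteq(0,n]$ of length $2\kappa s$ contains a subtree of size at least $s$.

*Proof.* Write $I=[i,j]$. A node of $I$ whose subtree is not contained in $I$ is a proper ancestor of $j+1$, so there are at most $d$ such nodes.

The other nodes of $I$ split into maximal subtrees contained in $I$. Each of these hangs from a proper ancestor of $i$ or of $j+1$, so there are at most $2kd$ of them. If all had size less than $s$, then $|I|\le d+2\kappa(s-1)<2\kappa s$. ∎

**Definition 2.** A set $S$ is *typical* if the following hold.

- **(T1)** $\big||S\cap I|-p|I|\big|\le\sqrt{\Lambda|I|}$ for every interval $I\subseteq(0,n]$.
- **(T2)** For every integer $s\ge1$, every interval of length $2\kappa\Lambda s$ in $(0,n]$ contains $X_w$ for some $w\in S$ with $s(w)\ge s$.

By Lemma 12, an interval in (T2) contains $\Lambda$ disjoint subtrees of size at least $s$. Together with (1), this gives
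$$\Pr[S\text{ is not typical}]\le n^2\big(2e^{-2\Lambda}+q^\Lambda\big)\le e^{-c\Lambda}.\tag{3}$$

### 5.2 Proof of Theorem 5 in the TED Model

#### Approximate alignment

Put $\Delta_0=\lceil20\kappa\Lambda^2/p^2\rceil=O(\kappa^9)$.

**Lemma 13.** If $S$ and $S'$ are typical and give the same shape, then $|t'-t|\le\Delta_0$ for every matched pair $(t,t')$.

*Proof.* Choose a matched pair $(t,t')$ that maximizes $\Delta=|t'-t|$, and assume $\Delta\ge1$. Put $L=2\kappa\Lambda(\Delta+1)$. We claim that there is a matched pair $(r,r')$ with
$$|r-t|\le L\qquad\text{and}\qquad(r'-r)(t'-t)\le0.$$

If $t\le L$, take $(0,0)$. Otherwise, by (T2), the interval $(t-L,t]$ contains $X_w$ for some $w\in S$ with $s(w)>\Delta$. By (2) and the maximality of $\Delta$, we have $a(\phi w)<b(w)$ and $b(\phi w)>a(w)$. So $X_w$ and $X_{\phi w}$ intersect, and hence are nested. It follows that one of $a(\phi w)-a(w)$ and $b(\phi w)-b(w)$ is nonnegative and the other is nonpositive. One of the two pairs in (2) therefore proves the claim.

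Now $N_S(t)-N_S(r)=N_{S'}(t')-N_{S'}(r')$ and $|t'-r'|\le L+2\Delta\le5\kappa\Lambda\Delta$. Applying (T1) to both sets gives
$$p\Delta\le p\,\big|(t'-r')-(t-r)\big|\le2\sqrt{\Lambda(L+2\Delta)}\le2\sqrt{5\kappa\Lambda^2\Delta}.$$
Thus $\Delta\le20\kappa\Lambda^2/p^2$. ∎

Join non-root nodes $u$ and $w$ by an edge if $|a(u)-a(w)|\le\Delta_0$ and $|b(u)-b(w)|\le\Delta_0$. Call the connected components of this graph *clusters*. By Lemma 13 and (2), $\phi(w)$ lies in the same cluster as $w$.

Given a trace, we search for a typical set $S'$ that gives its shape, and we assign each node of the trace to a cluster according to $S'$. If the true set $S$ is typical, then *all of these assignments are correct*.

**Lemma 14.** Every interval of length $L_1=2\kappa(2d\Delta_0+1)+2d\Delta_0$ in $(0,n]$ contains a whole cluster.

*Proof.* Remove $d\Delta_0$ nodes from each end of the interval. By Lemma 12, what is left contains a node $z$ with $s(z)>2d\Delta_0$.

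If $u$ is within $d$ steps of $z$ in the graph, then $X_u$ contains the node $z+d\Delta_0$. At most $d$ non-root nodes have this property. So no node is at graph distance exactly $d$ from $z$, since a shortest path to it would have $d+1$ such nodes. Hence every $u$ in the cluster of $z$ is within $d$ steps of $z$, and so $|u-z|\le d\Delta_0$. ∎

#### Isolating the end of a cluster

The following weights, and their analysis by Laguerre polynomials, are from [PSW17]. We include the short calculation.

**Lemma 15.** For $0<\eta<1$ there is a function $\psi:\mathbb Z_{\ge0}\to\mathbb R$ such that the numbers $\theta_j=\mathbb E\,\psi(\mathrm{Bin}(j,p))$ satisfy
$$\theta_0=1,\qquad\sum_{j\ge1}|\theta_j|\le\eta,\qquad\text{and}\qquad\Psi:=\sum_{i\ge0}|\psi(i)|\le(p\eta)^{-2q/p}.$$

*Proof.* Let $P$ be Poisson with mean $\rho=2\ln(1/(p\eta))$, and set $\psi(i)=(-q/p)^i\Pr[P\ge i]$. Then $\theta_0=1$, and
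$$\Psi\le\mathbb E\,(1+q/p)^P=e^{\rho q/p}=(p\eta)^{-2q/p}.$$
For $j\ge1$,
$$\theta_j=q^j\,\mathbb E\sum_{i\le P}(-1)^i\binom ji=q^j\,\mathbb E\left[(-1)^P\binom{j-1}P\right]=q^je^{-\rho}\mathcal L_{j-1}(\rho).$$
Here $\mathcal L_r(\rho)=\sum_i\binom ri(-\rho)^i/i!$ is the Laguerre polynomial. It satisfies $|\mathcal L_r(\rho)|\le e^{\rho/2}$ for $\rho\ge0$ [AS64, 22.14.12]. Hence $\sum_{j\ge1}|\theta_j|\le(q/p)e^{-\rho/2}\le\eta$. ∎

#### Completing the proof in the TED model

Put $m=2L_1=O(\kappa^{11})$, $\tau=T(m,1/3)$ and $\eta=1/(40\tau)$. Take $\psi$ from Lemma 15. Since $\tau\ge m$ is large, we have $\Psi\le\tau^C$. By Theorem 1, $\log\tau=O(\kappa^{11/3})=o(\Lambda)$.

Fix a node $v$. By Lemma 14, choose clusters $A\subseteq[v-L_1,v-1]$ and $A'\subseteq[v+1,v+L_1]$. If $v\le L_1$, use $A=\{0\}$ instead. If $v+L_1>n$, use $A'=\{n+1\}$ instead. Here $0$ and $n+1$ are dummy nodes, which we add to $S$ independently with probability $p$.

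Write $A=\{z_0<z_1<\cdots\}$ and $A'=\{z_0'>z_1'>\cdots\}$. The open interval $I=(z_0,z_0')$ contains $v$ and has length at most $m$. We will recover $x_I$.

For a function $F$ from strings to $\{0,1\}$, define
$$G_F=\frac1{p^2}\sum_{u\in S\cap A}\ \sum_{u'\in S\cap A'}\psi\big(|\{z\in S\cap A:z<u\}|\big)\,\psi\big(|\{z\in S\cap A':z>u'\}|\big)\,F\big(x_{S\cap(u,u')}\big).$$
The arguments of $\psi$ are distinct for distinct $u$, and likewise for distinct $u'$. So $|G_F|\le\Psi^2/p^2$.

Consider the term with $u=z_i$ and $u'=z_j'$. It involves five disjoint sets of nodes: those of $A$ before $z_i$, the node $z_i$, the interval $(z_i,z_j')$, the node $z_j'$, and those of $A'$ after $z_j'$. By independence,
$$\mathbb E\,G_F=\sum_{i,j}\theta_i\theta_j\,\mathbb E\,F\big(x_{S\cap(z_i,z_j')}\big).$$
Therefore
$$\big|\mathbb E\,G_F-\mathbb E\,F(x_{S\cap I})\big|\le(1+\eta)^2-1\le3\eta.$$

To evaluate $G_F$, we only need to know which nodes of the trace come from $A$ and from $A'$. Let $\widehat G_F$ be the value computed from our cluster assignments, or $0$ if no typical $S'$ exists. It obeys the same bound as $G_F$, and it equals $G_F$ when $S$ is typical. By (3), for large $\kappa$,
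$$\big|\mathbb E\,\widehat G_F-\mathbb E\,G_F\big|\le2\Psi^2p^{-2}e^{-c\Lambda}\le\eta.$$

By Lemma 6(a) and (d), for each pair of distinct strings of length $|I|$ there is a function $F$ whose means under their trace distributions differ by at least $1/(3\tau)$. Fix one such function for each pair. There are at most $4^m$ of them.

Average each $\widehat G_F$ over
$$C\,\Psi^4\tau^2\log(4^mn/\delta)\le\tau^C\log(1/\delta)$$
traces, where the inequality uses $\log n\le\kappa\le m\le\tau$. By Hoeffding's inequality, with probability at least $1-\delta$, all averages for all nodes $v$ are within $\eta$ of their means. Each average is then within $5\eta=1/(8\tau)$ of $\mathbb E\,F(x_{S\cap I})$.

Output a string whose trace distribution matches all the averages to within $1/(8\tau)$. The string $x_I$ qualifies. No other string does, because $2/(8\tau)<1/(3\tau)$. This recovers the label of every node $v$. ∎

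### 5.3 Proof of Theorem 5 in the Left-Propagation Model

Put $\sigma=\kappa^7$ and $\gamma=\sigma/(4k+4)\ge\kappa^6/6$. For large $\kappa$ we have $p\gamma>\sqrt{\Lambda\sigma}+d$. Assume (T1). We show how to find, in the trace, any position $v$ with $s(v)\ge\sigma$.

Suppose that we have found a proper ancestor $u$ of $v$, starting with the root. Divide $[\sigma/2,\sigma]$ into $k+1$ equal parts. The interior $(\theta-\gamma,\theta+\gamma)$ of some part contains the subtree size of no child of $u$. Let $w$ be a child of $u$. By Lemma 10(a) and (T1), there are two cases.

- If $s(w)\le\theta-\gamma$, then $R(w)\le p(\theta-\gamma)+\sqrt{\Lambda\sigma}<p\theta$.
- If $s(w)\ge\theta+\gamma$, apply (T1) to the first $\lceil\theta+\gamma\rceil\le\sigma$ nodes of $X_w$. This gives $R(w)\ge p(\theta+\gamma)-\sqrt{\Lambda\sigma}-d>p\theta$.

So the children of $u$ with $s(w)>\theta$ correspond, in order, to the children of position $u$ whose subtrees in the trace have size greater than $p\theta$. The next node on the path to $v$ is one of them, and we can identify it. Repeating this step finds $v$, and Lemma 10(b) then gives $N_S(b(v))$.

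By Lemma 12, these points $b(v)$, together with $0$ and $n$, have gaps at most $m=2\kappa^8$. The error probability is at most $e^{-c\Lambda}$ by (3). By Theorem 1, this is below $c_0/(2T(m,1/3))$. Lemmas 11 and 6(c) now give
$$T_{\rm LP}(X,\delta)\le C\,T(m,1/3)\log(n/\delta)\le T(m,1/3)^C\log(1/\delta).\qquad∎$$

## 6 Conclusion

In the TED model, a complete $k$-ary tree is exactly as hard to reconstruct as its sibling groups of leaves, up to a constant factor. For arbitrary trees, the degree and the depth control the complexity in both models. All of our bounds are reductions, so they inherit any future progress on strings.

### 6.1 Future Directions

1. **Sharper reductions.** Can the powers in Theorem 5 be removed, leaving a bound of $C\,T(C(k+d),\delta/n)$? Can the remaining gap in Theorem 4 be closed?
2. **Spiders.** A spider with short legs has very large degree, so Theorem 5 gives nothing new. Do polynomially many traces suffice when the legs have length $c\log n$ for a small constant $c$?
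3. **Unknown shape.** Does an analogue of Theorem 5 hold in the TED model when the shape of the tree must also be learned?

## A Appendix

### Basic properties of string trace complexity

*Proof of Lemma 6.* (a) Append zeros to the string, and simulate their trace.

(b) Take the most frequent output of $j$ independent runs. It is wrong with probability at most $(4\delta(1-\delta))^{j/2}$. This is at most $\delta^{cj}$, uniformly for $\delta\le1/3$.

(c) The upper bound follows from (b). For the lower bound, consider two strings that differ only in the first bit. That bit is deleted in all $N$ traces with probability $q^N$, so $\delta\ge q^N/2$.

(d) With $N=T(m,1/3)$, the laws of $N$ traces of the two strings are at total variation distance at least $1/3$. Total variation distance is subadditive over independent samples. ∎

### Trace reconstruction with rare errors

The argument below is in the spirit of known links between subsampling, small failure probability and robustness [BLMT21, GH22].

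*Proof of Lemma 7.* Put
$$\eta=\delta^2/25,\qquad N=T(m,\eta),\qquad r=\big\lfloor\tfrac14\log_2(1/\eta)\big\rfloor.$$
By Lemma 6(c), we can choose $M\le CN$ such that $\Pr[\mathrm{Bin}(M,p/2)<N]\le\eta$. By Lemma 6(b), $M\le C\,T(m,\delta)$. We use $M$ samples.

Let $\mathcal A$ be the algorithm that runs an optimal string algorithm, with error probability $\eta$, on the first $N$ entries of its input other than $\perp$. It fails if there are fewer than $N$ such entries.

For a list $z$ of $M$ samples and a set $B\subseteq\{1,\dots,M\}$, form a random sublist by keeping each index outside $B$ independently with probability $1/2$. Let $f_w(z,B)$ be the probability that $\mathcal A$ does not output the string $w$ on this sublist. Enlarging $B$ by $B'$ amounts to conditioning on an event of probability at least $2^{-|B'|}$. Hence
$$f_w(z,B\cup B')\le2^{|B'|}f_w(z,B).\tag{4}$$

Say that $w$ is *accepted* if $f_w(Z',B)<2^{-r-1}$ for some $B$ with $|B|\le r$. Suppose that $w$ and $w'$ are accepted, with sets $B$ and $B'$. By (4), each is the output with probability greater than $1/2$ when $B\cup B'$ is excluded. So $w=w'$. We output the accepted string if there is one, and it remains to show that $y$ is accepted with probability at least $1-\delta$.

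On the uncorrupted list $Z$, we have $\mathbb E\,f_y(Z,\emptyset)\le2\eta$. By Markov's inequality, $f_y(Z,\emptyset)<2^{-2r-1}$ except with probability
$$2^{2r+2}\eta\le4\sqrt\eta=4\delta/5.$$

Let $B=\{i:Z_i'\ne Z_i\}$. Its size is binomial. By Lemma 6(c), its mean is at most $c_0M/T(m,1/3)\le Cc_0(r+1)$. For $c_0$ small enough,
$$\Pr[|B|>r]\le(eCc_0)^{r+1}\le16^{-(r+1)}\le\eta\le\delta/5.$$

Outside these two events, (4) gives
$$f_y(Z',B)=f_y(Z,B)\le2^rf_y(Z,\emptyset)<2^{-r-1},$$
so $y$ is accepted. ∎
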